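\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rad}{\rho_\ep^{\mathrm{rad}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the BBM limit with antisymmetric exchange]
{A short proof of the Bourgain--Brezis--Mironescu $\Gamma$-limit with antisymmetric exchange interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
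\subjclass[2020]{46E35; 49J45; 49S05}
\keywords{Nonlocal energies, $\Gamma$-convergence, difference quotients, micromagnetics, Dzyaloshinskii--Moriya interaction}

\begin{document}

\begin{abstract}
Davoli, Di Fratta and Giorgio proved compactness and $\Gamma$-convergence for nonlocal exchange energies with a symmetric and an antisymmetric part. We give a short, self-contained proof of their theorem in its full generality. There are two ingredients. First, weighted averages of difference quotients converge weakly to directional derivatives. This one fact gives the regularity of the limit, the convergence of the antisymmetric term, and an expansion of the energy that contains both $\Gamma$-inequalities. Second, for unit vector fields, compactness follows from a cut-off identity and Plancherel's theorem. The proof involves no mollification of the magnetization and no earlier result on nonlocal energies.
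\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. This note is about the energies
\[
\cE_\ep(m):=\cF_\ep(m)+\cH_\ep(m),\qquad m\in L^2(\Omega;\Sp),
\]
whose \emph{symmetric} and \emph{antisymmetric} parts are
\begin{align}
\cF_\ep(m)&:=\iint_{\Omega\times\Omega}\rho_\ep(x-y)\frac{|m(x)-m(y)|^2}{|x-y|^2}\de x\de y,\label{eq:F}\\
\cH_\ep(m)&:=\iint_{\Omega\times\Omega}\nu_\ep(x-y)\cdot\frac{m(x)\times m(y)}{|x-y|}\de x\de y.\label{eq:H}
\end{align}
The kernels $\rho_\ep:\R^3\to[0,\infty)$ and $\nu_\ep:\R^3\to\R^3$ concentrate at the origin as $\ep\to0$.

Davoli, Di Fratta and Giorgio \cite[Theorem 2.1]{DDG} showed that sequences of bounded energy are precompact in $L^2$ and that, along a subsequence, $\cE_\ep$ has the $\Gamma$-limit
\begin{equation}\label{eq:limit}
\cE_\mu(m):=\cF_\mu(m)+\cH(m):=\int_\Omega\int_{\Sp}|\partial_\sigma m|^2\de\mu(\sigma)\de x
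+\sum_{i=1}^3\int_\Omega m\cdot(d_i\times\partial_i m)\de x
\end{equation}
on $H^1(\Omega;\Sp)$. The probability measure $\mu$ and the vectors $d_i\in\R^3$ are determined by the kernels. Our purpose is to prove this theorem by a direct and much shorter argument.

\subsection{Outline}
After a few words on the model, we review earlier proofs and say which ideas we borrow. Section~\ref{sec:main} lists the hypotheses and states the theorem, together with two auxiliary results. These two are proved in Section~\ref{sec:aux}, and the theorem in Section~\ref{sec:gamma}.

\subsection{Physics context: from the Heisenberg model to micromagnetics}
Two spins $m_i,m_j\in\Sp$ of a ferromagnet interact through a multiple of $|m_i-m_j|^2$, which favors alignment. In a crystal without a center of inversion there is also a term linear in $m_i\times m_j$, the Dzyaloshinskii--Moriya interaction \cite{Dz,Mo}, which favors a twist of definite handedness. The functionals \eqref{eq:F} and \eqref{eq:H} are continuum versions of these pair energies. Their limit \eqref{eq:limit} is the exchange energy used to model skyrmions. For instance, radial $\rho_\ep$ and $d_i=\gamma e_i$ give the density $\frac13|\nabla m|^2+\gamma\, m\cdot\operatorname{curl}m$.

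\subsection{State of the art and contributions of this note}
The study of $\cF_\ep$ goes back to Bourgain, Brezis and Mironescu \cite{BBM}. Ponce proved $\Gamma$-convergence for general kernels \cite{P1} and compactness for radial kernels that need not be monotone \cite{P2}. Sharp conditions for convergence on the whole space are given in \cite{DDP,GS}.

The proof in \cite{DDG} is, to our knowledge, the only one that covers $\cE_\ep$ in the generality of Theorem~\ref{thm:main}. For the symmetric term it imports four results: the pointwise limit, the characterization of $H^1$ and the lower bound \cite[Theorems 1 and 5, Lemma 8]{P1}, and the compactness theorem \cite[Theorem 1.2]{P2}. The antisymmetric term is treated first on $C^2$-convergent families, then on $H^1$ by density, and finally on sequences of bounded energy, by mollifying on interior subdomains and taking three successive limits. Giorgio, Happ and Sch\"onberger \cite{GHS} later homogenized $\cE_\ep$ by two-scale convergence of difference quotients, for kernels that are rescalings of fixed profiles.

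Here, everything except compactness is deduced from one weak convergence statement, Theorem~\ref{thm:weak}. The point is to state it for an arbitrary \emph{signed} weight dominated by $\rho_\ep$. The weights $\rho_\ep(h)h_j/|h|$ then take care of $\cF_\ep$, and the components of $\nu_\ep$ take care of $\cH_\ep$. In both cases one only has to pair a weakly convergent sequence with a strongly convergent one. For compactness we use that the energy is quadratic and that $|m|=1$. The constraint rules out concentration at $\partial\Omega$, so no boundary estimate is needed. (The theorem of \cite{P2} covers unconstrained maps and all exponents; we do not reprove it in that generality.)

The tools have precedents. Moving a difference quotient onto a test function is classical. It is used for nonlocal energies in \cite{BBM} and for nonlocal gradients by Mengesha and Spector \cite{MS}. Closest to our treatment of $\cF_\ep$ is the duality argument of Fern\'andez Bonder and Salort \cite[Section 3]{FBS}, which gives the lower bound for weighted fractional energies on $\R^n$ without mollification. Writing a nonlocal energy as a pairing with difference quotients is the approach of Taylor \cite{T} for liquid crystals, and of \cite{GHS} for the antisymmetric term. The Fourier symbol of $\cF_\ep$ is the main tool of \cite{DDP}. Deducing compactness from uniform decay of Fourier transforms is the criterion of Pego \cite{Pe}; see \cite{LW} for a Fourier approach to compactness in a nonlocal model.

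Apart from basic integration theory and functional analysis, we use only Plancherel's theorem and the fact that every $H^1$ function on a bounded Lipschitz domain is the restriction of a function in $H^1(\R^3)$ \cite[Chapter VI]{St}.

\subsection*{Notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and scalar product on $\Omega$. Integrals with no domain are over $\R^3$, and $\widehat v$ is the unitary Fourier transform of $v$. For $a\in\R^3$ we put $\partial_a:=\sum_ia_i\partial_i$. The direction of an increment $h\ne0$ is always denoted by $\sigma:=h/|h|$. For $u\in L^2(\Omega;\R^3)$ and $x\in\Omega$,
\[
D_hu(x):=\frac{u(x+h)-u(x)}{|h|}\quad\text{if }x+h\in\Omega,\qquad D_hu(x):=0\quad\text{otherwise}.
\]
Subsequences are not relabeled.

\section{Statement of main results}\label{sec:main}

We keep the hypotheses of \cite{DDG} and their labels.

\subsection*{The symmetric exchange kernels \texorpdfstring{$\rho_\ep$}{}}
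There are four conditions.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} Each $\rho_\ep$ is nonnegative, lies in $L^1(\R^3)\cap BV_{\rm loc}(\R^3)$, and has integral $1$.
\item\label{G2} $\int_{|h|\ge\delta}\rho_\ep\de h\to0$ as $\ep\to0$, for each $\delta>0$.
\item\label{G3} For some basis $v_1,v_2,v_3$ of unit vectors and some $\delta>0$, the cones $C_i:=\{h:\sigma\cdot v_i>1-\delta\}$ are pairwise disjoint and satisfy $\limsup_{\ep\to0}\int_{C_i}\rho_\ep\de h>0$.
\item\label{G4} The radial minorants $\rad(t):=\operatorname{ess\,inf}_{|h|=t}\rho_\ep(h)$ satisfy $\int\rad(|h|)\de h\ge\kappa$, with $\kappa>0$ independent of $\ep$.
\end{enumerate}
Note that $\rad(|h|)\le\rho_\ep(h)$ for a.e.\ $h$. Also, splitting the integral at $|h|=\delta$, we see from \ref{G1} and \ref{G2} that
\begin{equation}\label{eq:conc}
\lim_{\ep\to0}\int\rho_\ep\, g\de h=0\quad\text{for every bounded measurable $g$ with }\lim_{h\to0}g(h)=0.
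\end{equation}
Let $\mu_\ep$ be the image of $\rho_\ep\de h$ under $h\mapsto\sigma$. These are probability measures on the compact set $\Sp$. Hence every sequence $\ep\to0$ has a subsequence along which
\begin{equation}\label{eq:mu}
\mu_\ep\overset{*}{\rightharpoonup}\mu\quad\text{for some probability measure $\mu$ on }\Sp.
\end{equation}

\subsection*{The antisymmetric exchange kernels \texorpdfstring{$\nu_\ep$}{}}
There are three conditions on $\nu_\ep$ alone, and one that compares it with $\rho_\ep$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} Each $\nu_\ep\in L^1(\R^3;\R^3)$ is odd, and $\int|\nu_\ep|\de h=1$.
\item\label{H2} $\int_{|h|\ge\delta}|\nu_\ep|\de h\to0$ as $\ep\to0$, for each $\delta>0$.
\item\label{H3} The Dzyaloshinskii vectors $d_i:=\lim_{\ep\to0}\int\nu_\ep(h)\,\sigma_i\de h$ exist for $i=1,2,3$.
\end{enumerate}
\begin{enumerate}[label=\textup{(A\arabic*)}]
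\item\label{A1} $|\nu_\ep|\le L\rho_\ep$ a.e., with $L$ independent of $\ep$.
\end{enumerate}

\begin{remark}[The energies in terms of difference quotients]
Let $u\in L^2(\Omega;\R^3)$. Since $u\times u=0$, replacing $(x,y)$ by $(x+h,x)$ in \eqref{eq:F} and \eqref{eq:H} gives
\begin{equation}\label{eq:rewrite}
\cF_\ep(u)=\int\rho_\ep(h)\|D_hu\|^2\de h,\qquad
\cH_\ep(u)=\int\langle D_hu,u\times\nu_\ep(h)\rangle\de h.
\end{equation}
By \ref{A1}, $|D_hu\cdot(u\times\nu_\ep)|\le\frac12\rho_\ep(|D_hu|^2+L^2|u|^2)$. So $\cH_\ep(u)$ converges absolutely when $\cF_\ep(u)<\infty$. When $\cF_\ep(u)=\infty$, the sum of the two integrands has integral $+\infty$, and this is the value of $\cE_\ep(u)$. In both cases we obtain, as in \cite{DDG},
\begin{equation}\label{eq:coerc}
\cF_\ep(u)\le2\cE_\ep(u)+L^2\|u\|^2.
\end{equation}
\end{remark}

The following is \cite[Theorem 2.1]{DDG}, with the subsequence and the measure made explicit.

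\begin{theorem}[Compactness and $\Gamma$-convergence]\label{thm:main}
Suppose that $\Omega\subset\R^3$ is a bounded Lipschitz domain and that \ref{G1}--\ref{G4}, \ref{H1}--\ref{H3} and \ref{A1} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every family $(m_\ep)\subset L^2(\Omega;\Sp)$ with $\liminf_{\ep\to0}\cE_\ep(m_\ep)<+\infty$ has a subsequence that converges strongly in $L^2$ to some $m\in H^1(\Omega;\Sp)$.
\item Along every sequence $\ep\to0$ satisfying \eqref{eq:mu}, the functionals $\cE_\ep$ $\Gamma$-converge in the strong topology of $L^2(\Omega;\Sp)$. The limit $\cE_\mu$ is given by \eqref{eq:limit} on $H^1(\Omega;\Sp)$ and equals $+\infty$ elsewhere.
\end{enumerate}
\end{theorem}

\begin{remark}[On the hypotheses]
The proof never calls on \ref{G3}, \ref{H1}, \ref{H2} or the $BV$ regularity in \ref{G1}, provided that $\nu_\ep$ is measurable. The regularity of $\partial\Omega$ enters only in the limsup inequality.
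\end{remark}

The two auxiliary results concern unconstrained maps and a sequence $\ep\to0$. For a scalar weight $k$ on $\R^3$, set
\[
T[k]u(x):=\int k(h)\,D_hu(x)\de h,\qquad x\in\Omega.
\]

\begin{theorem}[Weak convergence of averaged difference quotients]\label{thm:weak}
Assume \ref{G1} and \ref{G2}, and let
\begin{equation}\label{eq:bounded}
u_\ep\to u\ \text{ in }L^2(\Omega;\R^3),\qquad\sup_\ep\cF_\ep(u_\ep)<\infty.
\end{equation}
Let $k_\ep:\R^3\to\R$ be measurable, with $|k_\ep|\le K\rho_\ep$ for a constant $K$, and suppose that $a_\ep:=\int k_\ep(h)\,\sigma\de h\to a\in\R^3$. Then the distribution $\partial_au$ belongs to $L^2(\Omega;\R^3)$, and
\[
T[k_\ep]u_\ep\rightharpoonup\partial_au\quad\text{weakly in }L^2(\Omega;\R^3).
\]
\end{theorem}

Two choices of weights turn this into an expansion of the energy with a nonnegative remainder.

\begin{theorem}[Expansion of the energy]\label{thm:exp}
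Assume \ref{G1}, \ref{G2}, \ref{G4}, \ref{H3} and \ref{A1}. If \eqref{eq:mu} and \eqref{eq:bounded} hold, then $u\in H^1(\Omega;\R^3)$ and
\begin{equation}\label{eq:exp}
\cE_\ep(u_\ep)=\cF_\mu(u)+\cH(u)+\int\rho_\ep(h)\,\|D_hu_\ep-\partial_\sigma u\|^2\de h+o(1).
\end{equation}
\end{theorem}

\section{Weak limits and expansion of the energy (proofs of Theorem~\ref{thm:weak} and Theorem~\ref{thm:exp})}\label{sec:aux}

\begin{proof}[\bf Proof of Theorem~\ref{thm:weak}]
By the Cauchy--Schwarz inequality for the probability measure $\rho_\ep\de h$, the integral $T[k_\ep]u_\ep(x)$ converges absolutely for a.e.\ $x$, and
\[
\|T[k_\ep]u_\ep\|^2\le K^2\cF_\ep(u_\ep).
\]
The sequence is thus bounded in $L^2$, and it suffices to prove convergence in distributions.

Fix $\varphi\in C_c^\infty(\Omega;\R^3)$, and let $\delta$ be the distance from its support to $\partial\Omega$. For all $w\in L^2(\Omega;\R^3)$ and $h\ne0$,
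\begin{equation}\label{eq:parts}
\big|\langle D_hw,\varphi\rangle+\langle w,\partial_\sigma\varphi\rangle\big|\le C_\varphi\|w\|\min\{|h|,1\}.
\end{equation}
For $|h|\ge\delta$ this holds because $\|D_hw\|\le2\|w\|/\delta$. For $|h|<\delta$ it follows from Taylor's formula for $\varphi$, since a change of variables gives
\[
\langle D_hw,\varphi\rangle=\int_\Omega w(x)\cdot\frac{\varphi(x-h)-\varphi(x)}{|h|}\de x.
\]
Take $w=u_\ep$ and integrate against $k_\ep$. By \eqref{eq:parts} and \eqref{eq:conc},
\[
\big|\langle T[k_\ep]u_\ep,\varphi\rangle+\langle u_\ep,\partial_{a_\ep}\varphi\rangle\big|
\le KC_\varphi\|u_\ep\|\int\rho_\ep(h)\min\{|h|,1\}\de h\to0.
\]
Hence $\langle T[k_\ep]u_\ep,\varphi\rangle\to-\langle u,\partial_a\varphi\rangle$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exp}]
We treat the two parts of the energy in turn.

\smallskip\noindent\textsc{Step 1. Regularity and the symmetric term.}
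By \eqref{eq:mu},
\[
A_\ep:=\int\rho_\ep(h)\,\sigma\otimes\sigma\de h\ \to\ A:=\int_{\Sp}\sigma\otimes\sigma\de\mu(\sigma).
\]
The mean of $\sigma\otimes\sigma$ over a sphere is $\frac13I$, so \ref{G4} gives $A\ge\frac\kappa3I$. Theorem~\ref{thm:weak} with $k_\ep=\rho_\ep\sigma_j$ shows that
\[
T[\rho_\ep\sigma_j]u_\ep\rightharpoonup\partial_{Ae_j}u\in L^2(\Omega;\R^3),\qquad j=1,2,3.
\]
The vectors $Ae_j$ form a basis of $\R^3$, so $u\in H^1(\Omega;\R^3)$. We may therefore expand the square:
\begin{align*}
\int\rho_\ep\|D_hu_\ep-\partial_\sigma u\|^2\de h
&=\cF_\ep(u_\ep)-2\sum_j\langle T[\rho_\ep\sigma_j]u_\ep,\partial_ju\rangle+\sum_{i,j}(A_\ep)_{ij}\langle\partial_iu,\partial_ju\rangle\\
&=\cF_\ep(u_\ep)-\cF_\mu(u)+o(1),
\end{align*}
because both sums tend to $\sum_{i,j}A_{ij}\langle\partial_iu,\partial_ju\rangle=\cF_\mu(u)$.

\smallskip\noindent\textsc{Step 2. The antisymmetric term.}
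By \ref{A1} and \ref{H3}, Theorem~\ref{thm:weak} also applies to $k_\ep=\nu_\ep\cdot e_j$, with $a_i=d_i\cdot e_j$. Since $u_\ep\times e_j\to u\times e_j$ strongly, \eqref{eq:rewrite} gives
\[
\cH_\ep(u_\ep)=\sum_j\langle T[\nu_\ep\cdot e_j]u_\ep,u_\ep\times e_j\rangle
\to\sum_{i,j}(d_i\cdot e_j)\langle\partial_iu,u\times e_j\rangle
=\sum_i\langle\partial_iu,u\times d_i\rangle=\cH(u).
\]
Together with Step 1, this proves \eqref{eq:exp}.
\end{proof}

\section{Compactness and \texorpdfstring{$\Gamma$}{Gamma}-convergence (proof of Theorem~\ref{thm:main})}\label{sec:gamma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(i) (Compactness)]
By \eqref{eq:coerc}, we can choose a subsequence along which $\cF_\ep(m_\ep)\le M$ for some constant $M$, $m_\ep\rightharpoonup m$ weakly in $L^2(\Omega;\R^3)$, and \eqref{eq:mu} holds. Since $|m_\ep|=1$, we have $\|m_\ep-m\|^2\to|\Omega|-\|m\|^2$. It is therefore enough to show that
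\begin{equation}\label{eq:goal}
|\Omega|\le\|m\|^2.
\end{equation}
Indeed, the convergence is then strong, so $|m|=1$ a.e., and $m\in H^1$ by Theorem~\ref{thm:exp}.

\smallskip\noindent\textsc{Step 1. The Fourier symbol.}
Set
\[
\psi_\ep(\xi):=2\int\rho_\ep(h)\frac{1-\cos(\xi\cdot h)}{|h|^2}\de h,\qquad
\Lambda(R):=\liminf_{\ep\to0}\inf_{|\xi|\ge R}\psi_\ep(\xi).
\]
The mean of $\cos(\xi\cdot h)$ over the sphere $|h|=r$ is $\frac{\sin s}{s}$, where $s=r|\xi|$. Moreover, $1-\frac{\sin s}s\ge c\min\{s^2,1\}$ for some $c>0$: the quotient of the two functions is continuous and positive on $(0,\infty)$, with limits $\frac16$ and $1$ at the ends. Thus, for $|\xi|\ge R$, \ref{G4} gives
\[
\psi_\ep(\xi)\ge2c\int\rad(|h|)\min\{|\xi|^2,|h|^{-2}\}\de h
\ge2cR^2\Big(\kappa-\int_{|h|\ge1/R}\rho_\ep\de h\Big).
\]
By \ref{G2}, $\Lambda(R)\ge2c\kappa R^2$.

\smallskip\noindent\textsc{Step 2. Proof of \eqref{eq:goal}.}
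Let $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, and extend $v_\ep:=\eta m_\ep$ and $v:=\eta m$ by zero to $\R^3$. Because $|m_\ep|=1$,
\[
|v_\ep(x)-v_\ep(y)|^2=|\eta(x)-\eta(y)|^2+\eta(x)\eta(y)\,|m_\ep(x)-m_\ep(y)|^2,
\]
where the last term is zero unless $x,y\in\Omega$. Multiply by $\rho_\ep(x-y)/|x-y|^2$ and integrate over $\R^3\times\R^3$. Using Plancherel's theorem on the left, and $\|\eta(\cdot+h)-\eta\|_{L^2(\R^3)}\le|h|\,\|\nabla\eta\|$ on the right, we get
\begin{equation}\label{eq:high}
\int\psi_\ep|\widehat{v_\ep}|^2\de\xi\le\|\nabla\eta\|^2+M.
\end{equation}
On the other hand, $|\widehat{v_\ep}|\le|\Omega|$, and $\widehat{v_\ep}\to\widehat v$ pointwise because $m_\ep\rightharpoonup m$. Now split $\|\eta\|^2=\int|\widehat{v_\ep}|^2\de\xi$ at $|\xi|=R$ and let $\ep\to0$. Dominated convergence for $|\xi|<R$ and \eqref{eq:high} for $|\xi|\ge R$ yield
\[
\|\eta\|^2\le\int_{|\xi|<R}|\widehat v|^2\de\xi+\frac{\|\nabla\eta\|^2+M}{\Lambda(R)}.
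\]
As $R\to\infty$, this becomes $\|\eta\|^2\le\|\eta m\|^2\le\|m\|^2$. Taking the supremum over $\eta$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(ii) ($\Gamma$-convergence)]
Fix a sequence satisfying \eqref{eq:mu}. Both inequalities are read off from \eqref{eq:exp}.

\smallskip\noindent\textsc{Limsup inequality.}
Only $m\in H^1(\Omega;\Sp)$ needs to be considered. Extend it to $\tilde m\in H^1(\R^3;\R^3)$. For a.e.\ $x\in\Omega$ with $x+h\in\Omega$ we have $D_hm(x)=\int_0^1\partial_\sigma\tilde m(x+th)\de t$, and $D_hm=0$ on the rest of $\Omega$. Hence
\[
\|D_hm-\partial_\sigma m\|\le\sup_{|z|\le|h|}\|\nabla\tilde m(\cdot+z)-\nabla\tilde m\|_{L^2(\R^3)}
+\|\nabla m\|_{L^2(\Omega\setminus(\Omega-h))}.
\]
The right-hand side is bounded in $h$. So $\cF_\ep(m)$ is bounded, and \eqref{eq:exp} applies to the constant sequence $u_\ep=m$. The right-hand side also tends to $0$ as $h\to0$, by continuity of translations and dominated convergence. By \eqref{eq:conc}, the integral in \eqref{eq:exp} tends to $0$, that is, $\cE_\ep(m)\to\cE_\mu(m)$.

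\smallskip\noindent\textsc{Liminf inequality.}
Let $m_\ep\to m$ in $L^2(\Omega;\Sp)$. We may suppose that $\ell:=\liminf\cE_\ep(m_\ep)<+\infty$, and pass to a subsequence along which $\cE_\ep(m_\ep)$ is bounded above and tends to $\ell$. By \eqref{eq:coerc}, Theorem~\ref{thm:exp} applies. It gives $m\in H^1(\Omega;\Sp)$ and, since the integral in \eqref{eq:exp} is nonnegative, $\ell\ge\cE_\mu(m)$.
\end{proof}

\begin{remark}[The optimal substitute for \ref{G3} and \ref{G4}]
Theorem~\ref{thm:main} remains true if \ref{G3} and \ref{G4} are replaced by the condition $\Lambda(R)\to\infty$ as $R\to\infty$. Besides this condition, the only consequence of \ref{G4} that we used is the invertibility of $A$. It follows from $\psi_\ep(\xi)\le A_\ep\xi\cdot\xi$, which gives $A\xi\cdot\xi\ge\Lambda(|\xi|)>0$ for large $|\xi|$.

The condition is also necessary for compactness. If it fails, then $\psi_{\ep_n}(\xi_n)$ is bounded for some $\ep_n\to0$ and $|\xi_n|\to\infty$. The spirals $m_n(x):=(\cos(\xi_n\cdot x),\sin(\xi_n\cdot x),0)$ satisfy $\cF_{\ep_n}(m_n)\le|\Omega|\,\psi_{\ep_n}(\xi_n)$, so $\cE_{\ep_n}(m_n)$ is bounded by \ref{A1}. But $m_n\rightharpoonup0$ and $|m_n|=1$, so no subsequence converges strongly.
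\end{remark}

\end{document}
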